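# The sharp criterion for almost everywhere uniqueness of trajectories of continuous Sobolev vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar constructed Hölder continuous divergence-free fields in $C_tW^{1,p}(\mathbb T^d)$, $p<d$, whose trajectories are non-unique for almost every initial point. We determine exactly when such examples exist. For every Orlicz class for the gradient and every modulus of continuity, one explicit integral decides the question. If it diverges, trajectories are unique for almost every initial point. If it converges, there is a divergence-free field with non-unique trajectories from *every* initial point. In particular, continuous counterexamples exist in the critical space $W^{1,d}$, and Hölder continuous ones do not. For autonomous fields the same criterion holds with $d-1$ in place of $d$. We also show that $L^{d,1}$ (respectively $L^{d-1,1}$) is the largest rearrangement-invariant space for the gradient that forces almost everywhere uniqueness for continuous fields.

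## 1. Introduction

A *trajectory* of $u:[0,T]\times\mathbb T^d\to\mathbb R^d$ is an absolutely continuous solution of $\dot\gamma=u(t,\gamma)$ on $[0,T]$. We say that $u$ has *a.e. uniqueness* if almost every point is the initial point of exactly one trajectory. It has *everywhere non-uniqueness* if every point is the initial point of at least two.

### 1.1. Previous results

Sobolev fields with bounded divergence have a unique regular Lagrangian flow [DL, Am]. Alberti [Al] asked whether a.e. uniqueness can nevertheless fail for a continuous field of this kind. The best results known to me are the following.

* **Uniqueness.** Caravenna and Crippa [CC] proved a.e. uniqueness in $W^{1,p}$ for $p>d$. Bruè, Colombo and De Lellis [BCD] proved it for $Du\in L^1_tL^{d,1}_x$ and $\operatorname{div}u\in L^1_tL^\infty_x$.
* **Sobolev counterexamples.** After the convex integration examples of [BCD, GS, PS], Kumar [K] answered Alberti's question. For $p<d$ and $\alpha<1$ he constructed a divergence-free $u\in C_tW^{1,p}\cap C^\alpha_{t,x}$ with non-uniqueness for almost every initial point. He obtained autonomous examples for $d\ge3$ and $p<d-1$.
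* **Counterexamples with a prescribed modulus.** R. Colombo and Kumar [CK] constructed, for every non-Osgood modulus $\omega$, a divergence-free field in $C_tC^\omega_x$ with non-uniqueness for almost every point of a cube. Their theorem asserts no Sobolev bound.

These results leave open the critical exponent $p=d$, the autonomous range $d-1\le p\le d$, and the interaction between Sobolev regularity and the modulus of continuity. We settle these three questions for continuous fields.

The related uniqueness problem for $L^q$ densities is treated in [BCK, CS, H]. Its endpoint $(p,q)=(d,1)$ is [H, Conjecture 1.4], a different statement that we do not address.

### 1.2. Results

A *modulus* is a concave increasing homeomorphism $\omega$ of $[0,\infty)$. A *Young function* is a convex increasing homeomorphism $\Phi$ of $[0,\infty)$. We normalize $\omega(1)=\Phi(1)=1$, which does not change the associated spaces. Put
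$$[f]_\omega=\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega(|x-y|)},\qquad \|f\|_{C^\omega}=\sup|f|+[f]_\omega,$$
and $\|f\|_{L^\Phi}=\inf\{\lambda>0:\int\Phi(|f|/\lambda)\le1\}$. For an integer $N\ge2$ and $L\geq 1$, define
$$G_N(L)=\Big(1+\int_1^L\Big(\frac{t}{\Phi(t)}\Big)^{\frac1{N-1}}dt\Big)^{1-\frac1N},\qquad 
\mathcal I_N(\Phi,\omega)=\int_0^1\frac{dr}{r\,G_N\big(r/\omega^{-1}(r)\big)} .$$
The final time $T>0$ is arbitrary throughout.

**Theorem A (time-dependent fields).** *Let $d\ge2$.*

1. *If $\mathcal I_d(\Phi,\omega)=\infty$, then a.e. uniqueness holds for every Borel field with*
$$\int_0^T\big(\|u(t)\|_{C^\omega}+\|Du(t)\|_{L^\Phi}+\|\operatorname{div}u(t)\|_{L^\infty}\big)\,dt<\infty .$$
2. *If $\mathcal I_d(\Phi,\omega)<\infty$, there is a divergence-free $u\in C^\omega([0,T]\times\mathbb T^d)$ with $Du\in C([0,T];L^\Phi)$ that has everywhere non-uniqueness. Moreover, from every point start two trajectories that differ at every $t\in(0,T]$.*

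**Theorem B (autonomous fields).** *Let $d\ge3$.*

1. *If $\mathcal I_{d-1}(\Phi,\omega)=\infty$, then every autonomous $u\in C^\omega(\mathbb T^d)$ with $Du\in L^\Phi$ and bounded divergence has a.e. uniqueness.*
2. *If $\mathcal I_{d-1}(\Phi,\omega)<\infty$, there is an autonomous divergence-free $u\in C^\omega(\mathbb T^d)$ with $Du\in L^\Phi$ that has everywhere non-uniqueness.*

**Theorem C (no prescribed modulus).** *Let $X$ be a rearrangement-invariant Banach function space.*

1. *Let $d\ge2$. If $X\not\subset L^{d,1}$, there is a continuous divergence-free $u$ with $Du\in C([0,T];X)$ that has everywhere non-uniqueness.*
2. *Let $d\ge3$. If $X\not\subset L^{d-1,1}$, there is a continuous autonomous divergence-free $u$ with $Du\in X$ that has everywhere non-uniqueness.*
3. *Let $d\geq 3$. Every continuous autonomous field with bounded divergence and $Du\in L^{d-1,1}$ has a.e. uniqueness.*

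Part 1 applies to $L^{d,q}$ for every $q>1$. It shows that the space $L^{d,1}$ in [BCD] cannot be enlarged.

For the explicit cases below, let $N=d$ for time-dependent fields and $N=d-1$ for autonomous ones. "Uniqueness holds" means that alternative 1 of Theorem A or B occurs. Otherwise alternative 2 occurs. Formulas for $\omega$ and $\Phi$ are prescribed near $0$ and $\infty$ respectively, up to constant factors.

**Corollary D.**

* **(a)** *For $1\le p<N$, uniqueness holds in $W^{1,p}\cap C^\omega$ if and only if*
$$\int_0^1\frac{d\rho}{\rho^{p/N}\,\omega(\rho)^{1-p/N}}=\infty .$$
*For $\omega(\rho)=\rho\log^a(1/\rho)$, $a\geq 0$, this means $a\le N/(N-p)$.*
* **(b)** *For $\omega(\rho)=\exp(-\log^\vartheta(1/\rho))$ with $0<\vartheta<1$, uniqueness holds in $W^{1,N}\cap C^\omega$ if and only if $\vartheta\ge1-1/N$. Thus it fails in $W^{1,N}\cap C^0$ and holds in $W^{1,N}\cap C^\alpha$ for every $\alpha>0$.*
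* **(c)** *For $\omega(\rho)=\rho^\alpha$ with $0<\alpha<1$, and $\Phi(t)=t^N\log^{-b}t$ with $b\ge0$, uniqueness holds if and only if $b\le1$.*
* **(d)** *There is a single divergence-free field with everywhere non-uniqueness that lies in $C_tW^{1,p}\cap C^\alpha_{t,x}$ for all $p<N$ and all $\alpha<1$.*
* **(e)** *For $p>N$, uniqueness holds in $W^{1,p}\cap C^\omega$ for every $\omega$.*

Part (d) already strengthens both main theorems of [K]. Part (e) is new for autonomous fields with $d-1<p\le d$.

### 1.3. Sources of the method

Deducing a.e. uniqueness from a pointwise inequality with a weight at only one of the two points is the strategy of [CC, BCD]. The function $G_N$ is familiar from Cianchi's Orlicz–Sobolev embeddings [Ci]. A similar interplay between integrability and continuity is known for Lusin's condition (N) [MM, KKM, KMZ].

The construction follows Kumar's plan [K]: spread a Cantor set over the torus by translating cubes, then reverse time. One of our two basic moves acts on infinitely many scales at once, an idea from [CK]. The additional ingredients are multiscale profiles that are extremal for the given norm, a stopping argument that makes them usable while the cubes are still close together, and the superposition of two copies of the construction that never meet.

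### 1.4. Conventions

Functions on the torus are identified with periodic functions. Constants $C,c>0$ depend only on the dimension unless stated otherwise. We write $D$ for the spatial gradient and $D_{t,x}$ for the space-time gradient. For fixed $N$, put $G=G_N$ and
$$\psi(t)=\min\{1,(t/\Phi(t))^{1/(N-1)}\}.$$
The function $\psi$ is nonincreasing and equals $1$ on $(0,1]$, so $G(L)=(\int_0^L\psi)^{1-1/N}$. For $0<r\le1$ put
$$L_r=r/\omega^{-1}(r),\qquad A(r)=G(L_r).$$
Both are continuous and nonincreasing in $r$, and both equal $1$ at $r=1$. Hence $\mathcal I_N=\int_0^1\frac{dr}{rA(r)}$ is infinite exactly when $\sum_n1/A(2^{-n})=\infty$.

We use the existence of the regular Lagrangian flow [DL, Am]. If $u\in L^1_tW^{1,1}_x$ and $\operatorname{div}u\in L^1_tL^\infty_x$, there is a measurable map $Y$ such that $Y(\cdot,x)$ is a trajectory from $x$ for a.e. $x$, and $Y(t,\cdot)_\#\mathcal L^d\le C_u\mathcal L^d$ for all $t$. Consequently, for every Borel $g\in L^1((0,T)\times\mathbb T^d)$,
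$$\int_0^T|g(t,Y(t,x))|\,dt<\infty\quad\text{for a.e. }x. \tag{1}$$

## 2. Uniqueness

### 2.1. A one-sided inequality

Let $\mathcal M$ be the centred maximal operator over balls of radius at most $1$.

**Lemma 1.** *Let $N\ge2$, and let $f\in W^{1,1}(\mathbb T^N)$ be vector valued, with $[f]_\omega\le1$ and $\Phi(|Df|)\in L^1$. Put $g=(1+\mathcal M[\Phi(|Df|)])^{1/N}$. Then $\int g\le C(1+\int\Phi(|Df|))$, and*
$$|f(x)-f(y)|\le C\,g(x)\,rA(r)\qquad\text{whenever }|x-y|\le r\le1 .$$

*Proof.* The integral bound follows from the weak $(1,1)$ inequality, since $1/N<1$.

Assume $g(x)<\infty$. Let $B$ be the closed ball of radius $r$ about $x$, and set $E=r^Ng(x)^N$ and $L=L_r$. Then $\int_B\Phi(|Df|)\le CE$ and $r\le E^{1/N}$. Write $f_B$ for the mean of $f$ over $B$. It suffices to prove
$$|f(y)-f_B|\le CE^{1/N}G(L)\quad\text{for all }y\in B. \tag{2}$$

Put $\delta=(E/\Phi(L))^{1/N}$ and $\varepsilon=\min\{1,\delta/r\}$. Since $\psi$ is nonincreasing,
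$$L\delta=E^{1/N}(L\psi(L))^{1-1/N}\le E^{1/N}G(L). \tag{3}$$
For $0<s\le1$ let $B_s=y+s(B-y)\subset B$. Concavity gives $\omega(t)\le r+Lt$ for all $t\geq 0$. Therefore
$$|f(y)-f_{B_\varepsilon}|\le\omega(2\varepsilon r)\le r+2L\delta .$$
Differentiating $s\mapsto f_{B_s}$, first for smooth $f$ and then by approximation, gives
$$|f_{B_\varepsilon}-f_B|\le2r\int_\varepsilon^1\frac1{|B_s|}\int_{B_s}|Df|\,dz\,ds .$$
We split the right side according to the size of $|Df|$.

The set $\{|Df|\le1\}$ contributes at most $2r$.

On $\{|Df|>L\}$ we have $|Df|\le L\,\Phi(|Df|)/\Phi(L)$. This set contributes nothing if $\varepsilon=1$. Otherwise it contributes at most $C\delta^{1-N}LE/\Phi(L)=CL\delta$.

The remaining points lie in the sets $E_k=B\cap\{2^k<|Df|\le2^{k+1}\}$ with $1\le2^k\le L$. The contribution of $E_k$ is at most
$$2^{k+2}r\int_0^1\min\{1,|E_k|/|B_s|\}\,ds\le C2^k|E_k|^{1/N}.$$
By Hölder's inequality and the bound $2^k\psi(2^k)\le2\int_{2^{k-1}}^{2^k}\psi$,
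$$\sum_k2^k|E_k|^{1/N}\le\Big(\sum_k\Phi(2^k)|E_k|\Big)^{\frac1N}\Big(\sum_k2^k\psi(2^k)\Big)^{1-\frac1N}\le CE^{1/N}G(L).$$
Together with (3), these estimates prove (2). ∎

**Lemma 2 (Osgood's argument).** *Suppose $\mathcal I_N=\infty$. Let $z\ge0$ be absolutely continuous on $[0,S]$ with $z(0)=0$. Suppose $z'\le k\,zA(z)$ a.e. on $\{0<z\le1\}$, where $k\in L^1(0,S)$. Then $z\equiv0$.*

*Proof.* Otherwise there are $t_0<t_1$ with $z(t_0)=0$ and $0<z\le1$ on $(t_0,t_1]$. For $t\in(t_0,t_1)$ we get $\int_{z(t)}^{z(t_1)}\frac{dr}{rA(r)}\le\|k\|_{L^1}$. Letting $t\downarrow t_0$ contradicts $\mathcal I_N=\infty$. ∎

### 2.2. Proof of Theorem A(1)

Let $N=d$ and $b(t)=1+[u(t)]_\omega+\|Du(t)\|_{L^\Phi}$. Applying Lemma 1 to $u(t)/b(t)$ gives a Borel function $g\in L^1((0,T)\times\mathbb T^d)$ such that, for a.e. $t$,
$$|u(t,x)-u(t,y)|\le g(t,x)\,|x-y|\,A(|x-y|)\qquad\text{whenever }0<|x-y|\le1 .$$
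Take $x$ such that $Y(\cdot,x)$ is a trajectory and (1) holds. Let $\gamma$ be any trajectory from $x$, and lift both curves to $\mathbb R^d$ with the same initial point. Lemma 2 applies to $z=|\gamma-Y(\cdot,x)|$ with $k(t)=g(t,Y(t,x))$. Hence $\gamma=Y(\cdot,x)$. ∎

### 2.3. Proof of Theorem B(1)

Let $N=d-1$. After rescaling time we may assume $[u]_\omega\le1$ and $\int\Phi(|Du|)\le1$.

For each $j$, the restriction of $u$ to almost every hyperplane $\{x_j=\text{const}\}$ satisfies the hypotheses of Lemma 1. Take the resulting weight on these hyperplanes, set it equal to $+\infty$ on the others, and sum over $j$. By Fubini's theorem we obtain a Borel function $g\in L^1(\mathbb T^d)$ with
$$|u(x)-u(y)|\le g(x)\,rA(r)\quad\text{if }|x-y|\le r\le1\text{ and }x_j=y_j\text{ for some }j. \tag{4}$$

**Initial points with $u(x)\ne0$.** For a.e. $x$, the trajectory $Y=Y(\cdot,x)$ satisfies $\int_0^T(g+|Du|)(Y)\,dt<\infty$ and
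$$u(Y(t))=u(x)+\int_0^tDu(Y)\,u(Y)\,ds\qquad\text{for all }t. \tag{5}$$
To see (5), apply the chain rule to $u_\epsilon(Y)$, where $u_\epsilon$ is a mollification of $u$. We have $u_\epsilon\to u$ uniformly. By the compression bound, $Du_\epsilon\circ Y\to Du\circ Y$ in $L^1((0,T)\times\mathbb T^d)$, hence along a subsequence in $L^1(0,T)$ for a.e. $x$.

Fix such an $x$ with $u(x)\ne0$. By (5) and Gronwall's inequality, $u(Y(t))\ne0$ for all $t$.

Let $\gamma$ be a trajectory from $x$, and let $[0,t_0]$ be the maximal initial interval on which $\gamma=Y$. Suppose $t_0<T$. Choose $j$ with $u_j(Y(t_0))\ne0$. We may assume this number is positive, the other case being symmetric.

Near $Y(t_0)$, the component $u_j$ is bounded below by a positive constant. So for a short time after $t_0$, both $C^1$ curves can be reparametrized by $s=x_j-Y_j(t_0)$. The new curves $\tilde Y,\tilde\gamma$ solve $y'=u(y)/u_j(y)$ and have equal $j$-th coordinates. By (4), $z=|\tilde Y-\tilde\gamma|$ satisfies
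$$z'\le C'g(\tilde Y)\,zA(z)\quad\text{a.e. on }\{0<z\le1\},$$
where $C'$ depends on $u$ and $Y(t_0)$. Also $\int g(\tilde Y)\,ds\le\|u\|_\infty\int g(Y)\,dt<\infty$. Lemma 2 gives $\tilde Y=\tilde\gamma$.

Along both curves, time is recovered as $t=t_0+\int_0^s ds'/u_j(\tilde Y(s'))$. Thus $\gamma=Y$ beyond $t_0$, a contradiction.

**Initial points with $u(x)=0$.** Almost every such $x$ is a density point of $Z_k=\{u=0,\ g\le k\}$ for some $k\in\mathbb N$. Fix such $x$ and $k$.

Call $s>0$ *good* if each face of the cube $x+[-s,s]^d$ meets $Z_k$ in a set of positive $(d-1)$-dimensional measure. Let $b_n=2^{-n}/(2\sqrt d)$, and let $R_n$ be the set of good $s\in(b_n/2,b_n]$. By Fubini's theorem,
$$b_n^{d-1}\,\big|(b_n/2,b_n]\setminus R_n\big|\le\big|(x+[-b_n,b_n]^d)\setminus Z_k\big|=o(b_n^d).$$
So $|R_n|\ge b_n/4$ for large $n$.

For $s\in R_n$, each face has diameter at most $2^{-n}$ and contains a point of $Z_k$. Apply (4) with the weight at that point. This gives $|u|\le k2^{-n}A(2^{-n})$ on the entire boundary of the cube.

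Suppose that a trajectory $\gamma$ from $x$ is nonconstant. The range of the Lipschitz function $\zeta(t)=|\gamma(t)-x|_\infty$ then contains $R_n$ for all large $n$. The sets $T_n=\zeta^{-1}(R_n)$ are disjoint, and
$$b_n/4\le|R_n|\le\int_{T_n}|\zeta'|\,dt\le k2^{-n}A(2^{-n})\,|T_n| .$$
Since $\sum_n1/A(2^{-n})=\infty$, we get $\sum_n|T_n|=\infty$, which is impossible. So the constant curve is the only trajectory from $x$. ∎

## 3. The construction

Let $N\ge2$, and let $X$ be a rearrangement-invariant Banach function space over $(0,1)$ in the sense of [BS], normalized by $\|1\|_X=1$. For a function $f$ on a nonatomic probability space, $\|f\|_X$ means $\|f^*\|_X$, where $f^*$ is the decreasing rearrangement of $|f|$.

For $i\ge0$, let $J_i=(2^{-N(i+1)},\,2\cdot2^{-N(i+1)})$. These are disjoint subintervals of $(0,1)$. For $w=(w_0,\dots,w_M)\in[0,\infty)^{M+1}$ put
$$h_w=\sum_{i=0}^M2^iw_i\mathbf 1_{J_i},\qquad\Lambda(M)=\max\{w_0+\dots+w_M:\ \|h_w\|_X\le1\}.$$
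Informally, $\Lambda(M)$ is the speed, measured in cell widths per unit time, at which a field with $\|Du\|_X\lesssim1$ can carry one cube of relative size $2^{-M}$ in each cell of a grid.

**Proposition 3.** *Suppose there is a nondecreasing sequence of integers $M_n\ge0$ with*
$$\sum_{n\ge1}\Big(\frac1{\Lambda(M_n)}+\frac{2^{-n}}{\omega(2^{-n-M_n})}\Big)<\infty. \tag{6}$$
*Then there is a divergence-free $u\in C^\omega([0,1]\times\mathbb T^N;\mathbb R^N)$ with the following properties.*

1. *The field vanishes at $t=0$ and $t=1$, and is locally Lipschitz on $(0,1]\times\mathbb T^N$.*
2. *$Du\in C([0,1];X)$ and $\operatorname{ess\,sup}_t\|D_{t,x}u(t,\cdot)\|_X<\infty$.*
3. *From every point start two trajectories that differ at every $t\in(0,1]$.*

*If also $\sum_n\Lambda(M_n)^{-1/2}<\infty$, one can arrange that $D_{t,x}u\in X((0,1)\times\mathbb T^N)$.*

The proof occupies the rest of this section.

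### Step 1. Choice of profiles

For $m\ge0$ let
$$\lambda(m)=\max\Big\{\min_{0\le j\le m}2^{j/2}(w_j+\dots+w_m):\ w\in[0,\infty)^{m+1},\ \|h_w\|_X\le1\Big\}.$$
We claim that $\max_{m\le M}\lambda(m)\ge\Lambda(M)/4$.

Take $w$ attaining $\Lambda(M)$, and put
$$F(-1)=0,\qquad F(m)=\sum_{i=0}^m\Big(w_i-\tfrac14\Lambda(M)2^{-i/2}\Big)\quad(0\le m\le M).$$
Since $\sum_{i\ge0}2^{-i/2}<4$, we have $F(M)>0$. So $F$ attains its maximum at some $m\ge0$. For $0\le j\le m$, the inequality $F(m)\ge F(j-1)$ gives $w_j+\dots+w_m\ge\frac14\Lambda(M)2^{-j/2}$. Truncating $w$ after the index $m$ does not increase $\|h_w\|_X$, and the claim follows.

Let $m_n$ be the smallest maximizer of $\lambda$ on $\{0,\dots,M_n\}$. The sequence $m_n$ is nondecreasing. Put $\lambda_n=\lambda(m_n)\ge\Lambda(M_n)/4$, choose $w^n$ attaining $\lambda(m_n)$, and write $h_n=h_{w^n}$. Then
$$\|h_n\|_X\le1,\qquad w^n_j+\dots+w^n_{m_n}\ge\lambda_n2^{-j/2}\quad(0\le j\le m_n). \tag{7}$$
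Taking $j=m_n$ gives
$$\mathbf 1_{J_{m_n}}\le2^{-m_n/2}\lambda_n^{-1}h_n. \tag{8}$$
Since $\lambda_n\to\infty$ by (6), it follows that $\|\mathbf 1_E\|_X\to0$ as $|E|\to0$.

Set
$$r_n=2^{-n-1},\qquad\rho_n=2^{-m_n-1}r_n .$$
The sequence $\rho_n$ is decreasing, and $\omega(\rho_n)\ge\frac14\omega(2^{-n-M_n})$ by concavity. By (6), we can choose a summable sequence $\tau_n>0$ such that
$$\varepsilon_n:=\frac1{\tau_n}\Big(\frac1{\lambda_n}+\frac{2^{-n}}{\omega(\rho_n)}+2^{-n/2}\Big)\le1\qquad\text{and}\qquad\varepsilon_n\to0. \tag{9}$$
Under the additional hypothesis of the proposition we also require $\tau_n\ge\lambda_n^{-1/2}$. In that case $\sum_n(\lambda_n\tau_n)^{-1}<\infty$.

### Step 2. A moving Cantor set

Fix $\theta=1/32$ and $\kappa=1/64$. For a finite or infinite word $\sigma=(\sigma_1,\sigma_2,\dots)$ with letters in $\{-1,1\}^N$, let $|\sigma|$ be its length and $\sigma|k$ its first $k$ letters. Given lengths $0<\ell_k\le r_k$, put
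$$c_\sigma=\sum_{k\le|\sigma|}\ell_k\sigma_k\in\mathbb T^N .$$

We change the lengths in stages $n=1,2,\dots$. At the beginning of stage $n$ they are
$$\ell_k=r_k\quad(k<n),\qquad\ell_k=\kappa^{k-n+1}\rho_k\quad(k\ge n). \tag{10}$$
Stage $n$ consists of the following moves, each parametrized by $s\in[0,1]$.

* **One dilation.** Let $\ell_k(s)=\kappa^{k-n+1-s}\rho_k$ for all $k\ge n$. At its end, $\ell_n=\rho_n$.
* **Translations,** for $j=m_n,m_n-1,\dots,0$ in this order. With $a=2^{-j-1}r_n$, let $\ell_n(s)=(1+s)a$ and keep the other lengths fixed.

At the end of the stage, (10) holds with $n+1$ in place of $n$. We assign to the dilation the values $j=m_n$ and $a=\rho_n$, so that $a=2^{-j-1}r_n$ for every move.

During stage $n$, the points $c_\sigma$ with $|\sigma|=n-1$ form a grid of spacing $4r_n$ in $\mathbb T^N$. Since $\ell_n\le r_n$, we have on the torus
$$|c_\sigma-c_{\sigma'}|_\infty\ge2\ell_n\qquad\text{for distinct words of length }n. \tag{11}$$

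### Step 3. Fields realizing the moves

**Lemma 4.** *For each move of stage $n$ there is a Lipschitz field $V$ on $[0,1]\times\mathbb T^N$, divergence-free in $x$, with the following properties.*

* (a) *$V(s,c_\sigma(s))=\frac d{ds}c_\sigma(s)$ for every infinite word $\sigma$.*
* (b) *These points $c_\sigma(s)$ and the support of $V(s,\cdot)$ lie in $\bigcup_{|\sigma'|=n}\big(c_{\sigma'}(s)+2\theta r_n[-1,1]^N\big)$.*
* (c) *$DV\in C([0,1];X)$.*
* (d) *There is a measurable function $P(s,x)\ge0$ such that*
$$|V|\le Ca,\qquad|DV|\le CP,\qquad|\partial_sV|\le Ca(1+P),$$
$$P\le a/\rho_n,\qquad P(s,\cdot)^*\le2^{-j/2}\lambda_n^{-1}h_n^* .$$

*Proof.* Take $\chi\in C_c^\infty((-2,2)^N)$ equal to $1$ near $[-1,1]^N$. Define a matrix-valued function $\Gamma$ by
$$\Gamma(y)e=\frac1{N-1}\sum_{k=1}^N\partial_k\big[\chi(y)(y_ke-e_ky)\big],\qquad e=(e_1,\dots,e_N)\in\mathbb R^N .$$
By antisymmetry, $\Gamma e$ is divergence-free. It equals $e$ on $[-1,1]^N$, and its gradient is supported in $\{1<|y|_\infty<2\}$. All rescaled copies of $\Gamma$ below are periodized.

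*Translations.* Write $m=m_n$, $w=w^n$ and $W=w_j+\dots+w_m$. Define the smooth field
$$V(s,x)=a\sum_{|\sigma|=n}\ \sum_{i=j}^m\frac{w_i}W\,\Gamma\Big(\frac{x-c_\sigma(s)}{\theta2^{-i-1}r_n}\Big)\sigma_n .$$
The part belonging to $\sigma$ is supported where $|x-c_\sigma|_\infty\le2\theta a\le2\theta\ell_n$. By (11), these supports are disjoint. Moreover $V=a\sigma_n$ where $|x-c_\sigma|_\infty\le\theta\rho_n$. For an infinite word,
$$|c_\sigma-c_{\sigma|n}|_\infty\le\sum_{k>n}\kappa^{k-n}\rho_k\le\theta\rho_n .$$
This proves (a) and (b). Property (c) follows from smoothness.

For $j\le i\le m$, let
$$S_i(s)=\bigcup_{|\sigma|=n}\{x:\ \theta2^{-i-1}r_n<|x-c_\sigma(s)|_\infty<\theta2^{-i}r_n\}.$$
These sets are disjoint, and $|S_i|\le2^{Nn}(2\theta2^{-i}r_n)^N=\theta^N2^{-Ni}\le|J_i|$. Put
$$P=\sum_{i=j}^m2^{i-j}\frac{w_i}W\mathbf 1_{S_i}.$$
The first three bounds in (d) follow directly, since $|\dot c_\sigma|\le Ca$. Also $P\le2^{m-j}=a/\rho_n$. Finally, by (7), $P^*\le2^{-j}W^{-1}h_n^*\le2^{-j/2}\lambda_n^{-1}h_n^*$.

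*The dilation.* For $|\sigma|=k\ge n$, let $Q_\sigma=c_\sigma+\theta\ell_k[-1,1]^N$, and let $2Q_\sigma$ be the concentric cube of twice the size. Since $\ell_{k+1}\le\kappa\ell_k$, we have $(1+2\theta)\ell_{k+1}\le\theta\ell_k$. So the doubled cubes of the $2^N$ children of $\sigma$ lie in $Q_\sigma$. They are disjoint, because their centres are $2\ell_{k+1}$ apart.

Together with (11), this shows that the cubes $2Q_\sigma$ of each generation $k\geq n$ are disjoint. It also shows that all the shells $2Q_\sigma\setminus Q_\sigma$, $|\sigma|\ge n$, are pairwise disjoint. Define
$$V(s,x)=\sum_{k\ge n}\ \sum_{|\sigma|=k}\dot\ell_k(s)\,\Gamma\Big(\frac{x-c_\sigma(s)}{\theta\ell_k(s)}\Big)\sigma_k .$$
Here $\dot\ell_k=\ell_k\log(1/\kappa)$ and $\sum_{k\ge n}\ell_k\le2a$, so $|\dot c_\sigma|\le Ca$. The term $V_\sigma$ belonging to a word of length $k$ therefore satisfies
$$|V_\sigma|\le C\ell_k\mathbf 1_{2Q_\sigma},\qquad|DV_\sigma|\le C\mathbf 1_{2Q_\sigma\setminus Q_\sigma},\qquad|\partial_sV_\sigma|\le C\ell_k\mathbf 1_{2Q_\sigma}+Ca\mathbf 1_{2Q_\sigma\setminus Q_\sigma}.$$
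The series converges uniformly and its partial sums are uniformly Lipschitz. Hence $V$ is Lipschitz and divergence-free.

The first four bounds in (d) hold with $P$ the indicator function of $\bigcup_{|\sigma|=n}2Q_\sigma$. This set has measure at most $2^{Nn}(4\theta\rho_n)^N\le|J_{m_n}|$, so (8) gives the last bound.

For an infinite word, $c_\sigma\in Q_{\sigma|k}$ for every $k\ge n$. Thus $V(s,c_\sigma)=\sum_{k\ge n}\dot\ell_k\sigma_k$, and (a) and (b) follow.

Finally, the gradient of the tail $k\ge K$ of the series is bounded by $C$. It is supported in a set of measure at most $2^{NK}(4\theta\ell_K)^N\le\kappa^{N(K-n)}$. By the observation after (8), its $X$-norm tends to $0$ uniformly in $s$. The partial sums are smooth, so (c) follows. ∎

### Step 4. Concatenation in time

Give a move with labels $(n,j)$ the duration $\tau=2^{-j/2}\tau_n$, and perform all moves consecutively from time $0$. The total time is $T_*\le5\sum_n\tau_n<\infty$.

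Fix a smooth nondecreasing $\eta:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. On the interval $[t_0,t_0+\tau]$ of a move, put
$$s(t)=\eta\big((t-t_0)/\tau\big),\qquad v(t,x)=s'(t)\,V(s(t),x).$$
Set $v(T_*,\cdot)=0$. The field $v$ is divergence-free, and it is locally Lipschitz for $t<T_*$.

Since $a\le2^{-j-n}$, (9) gives
$$a/\tau\le\varepsilon_n\omega(\rho_n)\le1,\qquad a/\tau^2\le\varepsilon_n^2\le1 .$$
By Lemma 4(d), $|v|\le Ca/\tau$, $|Dv|\le CP/\tau$ and $|\partial_tv|\le Ca\tau^{-2}(1+P)$. On the time interval of stage $n$, define $F_n(t,x)=P(s(t),x)/\tau$, move by move. On that interval we obtain
$$|v|\le C\omega(\rho_n),\qquad|Dv|\le CF_n,\qquad|\partial_tv|\le C(1+F_n), \tag{12}$$
$$F_n\le\frac{\omega(\rho_n)}{\rho_n},\qquad F_n(t,\cdot)^*\le\frac{h_n^*}{\lambda_n\tau_n}\le\varepsilon_nh_n^* . \tag{13}$$

*Modulus of continuity.* Let $v_n$ equal $v$ during stage $n$ and $0$ at other times. Since $\omega(\rho_n)/\rho_n\ge1$, the bounds (12) and (13) show that at space-time points $z,z'$,
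$$|v_n(z)-v_n(z')|\le C\omega(\rho_n)\min\{1,|z-z'|/\rho_n\}\le C\omega(|z-z'|).$$
The last step uses concavity. At most two of the $v_n$ contribute to $v(z)-v(z')$, so $v\in C^\omega([0,T_*]\times\mathbb T^N)$.

*Gradient bounds.* By Lemma 4(c), $Dv$ is continuous in $X$ on $[0,T_*)$. During stage $n$ we have $\|Dv(t)\|_X\le C\varepsilon_n$, so it is also continuous at $T_*$. Likewise $\|D_{t,x}v(t)\|_X\le C$ for a.e. $t$.

Now extend $F_n$ by zero, and give $(0,T_*)\times\mathbb T^N$ its normalized measure. By (13) and Fubini's theorem, the distribution function of $F_n$ on this space is at most that of $h_n/(\lambda_n\tau_n)$. Hence
$$\|D_{t,x}v\|_{X((0,T_*)\times\mathbb T^N)}\le C+C\sum_n(\lambda_n\tau_n)^{-1}.$$
This is finite under the additional hypothesis of the proposition.

*Trajectories.* Regard $\ell_k$ and $c_\sigma$ as functions of $t$. For an infinite word, $c_\sigma$ is a trajectory of $v$ on $[0,T_*)$ by Lemma 4(a). We have $\ell_k\le r_k$ at all times, with equality after stage $k$. So $c_\sigma$ extends to a trajectory on $[0,T_*]$ with
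$$c_\sigma(T_*)=\sum_{k\ge1}2^{-k-1}\sigma_k .$$
By binary expansion, every point of $\mathbb T^N$ is of this form.

### Step 5. Two copies that never meet

Let $\xi=(\frac13,\frac15,0,\dots,0)\in\mathbb T^N$. For $t$ in stage $n$, let $U(t)$ be the union of cubes in Lemma 4(b). We claim that
$$U(t)\cap(U(t)+\xi)=\varnothing. \tag{14}$$

For words $\sigma,\sigma'$ of length $n$, each coordinate of $c_\sigma-c_{\sigma'}$ lies in $4r_n\mathbb Z+\{0,\pm2\ell_n\}$. Note that $4r_n=2^{1-n}$, so $4r_n\mathbb Z\supset\mathbb Z$. If (14) failed, both $\frac13$ and $\frac15$ would be within $4\theta r_n$ of this set.

Divide by $4r_n$, and write $\langle\cdot\rangle$ for the distance to $\mathbb Z$. Then both numbers
$$\langle2^{n-1}/3\rangle=\tfrac13\qquad\text{and}\qquad\langle2^{n-1}/5\rangle\in\{\tfrac15,\tfrac25\}$$
would be within $\theta$ of the set $\{0,\langle2^n\ell_n\rangle\}$. Neither is within $\theta$ of $0$, and they differ by at least $\frac1{15}>2\theta$. This proves (14).

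Put $\tilde v(t,x)=v(t,x)+v(t,x-\xi)$. By (14) and Lemma 4(b), all the curves $c_\sigma$ and $c_\sigma+\xi$, for infinite words $\sigma$, are trajectories of $\tilde v$. Given $x\in\mathbb T^N$, choose infinite words with
$$c_\sigma(T_*)=x=c_{\sigma'}(T_*)+\xi .$$
By (14), $c_\sigma(t)\ne c_{\sigma'}(t)+\xi$ for every $t<T_*$. The time-reversed field
$$u(t,x)=-T_*\,\tilde v\big(T_*(1-t),x\big)$$
therefore has all the properties stated in Proposition 3. ∎

## 4. Proofs of the remaining statements

Multiplying a field by a constant and rescaling time reduces all the existence statements to $T=1$.

### 4.1. Orlicz spaces

**Lemma 5.** *Let $X=L^\Phi$ and $L\ge1$. If $2^M\ge2L/G(L)$, then $\Lambda(M)\ge G(L)/4$.*

*Proof.* Put $H=\int_0^L\psi\ge1$ and $R(t)=H^{-1/N}\psi(t)\le1$. For $0<s\le1$ let
$$f(s)=|\{t\in(0,L):R(t)>s\}| .$$
Then $f$ is nonincreasing, $0\le f\le L$, and $\int_0^1f=\int_0^LR=G(L)$. Let $w_i=2^{-i-1}f(2^{-i})$ for $0\le i\le M$. We have
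$$2\sum_{i=0}^Mw_i\ge\int_{2^{-M}}^1f\ge G(L)-2^{-M}L\ge G(L)/2 .$$

It remains to check that $\|h_w\|_{L^\Phi}\le1$. On $J_i$ we have $2h_w=f(2^{-i})\le L$. Since $R$ is nonincreasing, $f(2^{-i})>t$ implies $2^{-i}<R(t)$. Thus
$$|\{2h_w>t\}|\le\sum_{2^{-i}<R(t)}2^{-N(i+1)}\le R(t)^N .$$
Convexity gives $\frac12\Phi'(t/2)\le\Phi(t)/t\le\psi(t)^{1-N}$ for a.e. $t$. Therefore
$$\int\Phi(h_w)=\int_0^L\tfrac12\Phi'(t/2)\,|\{2h_w>t\}|\,dt\le H^{-1}\int_0^L\psi=1 .\qquad∎$$

**Lemma 6.** *If $\mathcal I_N(\Phi,\omega)<\infty$, then hypothesis (6) of Proposition 3 holds for $X=L^\Phi$.*

*Proof.* The map $s\mapsto s/A(s)$ is an increasing homeomorphism of $(0,1]$. Define $s_n$ by $s_n/A(s_n)=2^{-n}$, and put $A_n=A(s_n)$. Then $s_n$ is decreasing, while $L_{s_n}$ and $A_n$ are nondecreasing.

Let $M_n$ be the least integer with $2^{M_n}\ge2L_{s_n}/A_n$. The function
$$\frac L{G(L)}=\Big(\frac1L\int_0^L\psi\Big)^{-1}\Big(\int_0^L\psi\Big)^{1/N}$$
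is nondecreasing and at least $1$. So $M_n$ is positive and nondecreasing.

Lemma 5 gives $1/\Lambda(M_n)\le4/A_n$. By minimality of $M_n$,
$$2^{-n-M_n}\ge\frac{2^{-n}A_n}{4L_{s_n}}=\frac{\omega^{-1}(s_n)}4 .$$
Concavity then gives $2^{-n}/\omega(2^{-n-M_n})\le4\cdot2^{-n}/s_n=4/A_n$.

It remains to show that $\sum_n1/A_n<\infty$. From the identity $\log2=\log(s_n/s_{n+1})+\log(A_{n+1}/A_n)$ and monotonicity,
$$\frac{\log2}{A_{n+1}}\le\int_{s_{n+1}}^{s_n}\frac{ds}{sA(s)}+\int_{A_n}^{A_{n+1}}\frac{dy}{y^2}.$$
The sum of the right sides is at most $\mathcal I_N+1$. ∎

**Proof of Theorem A(2).** Apply Lemma 6 and Proposition 3 with $N=d$. ∎

**Proof of Theorem B(2).** Apply Lemma 6 and Proposition 3 with $N=d-1$, obtaining a field $u$. Put
$$\bar u(x',x_d)=\big(u(x_d,x'),\,1\big),\qquad x'\in\mathbb T^{d-1},\quad0\le x_d\le1. \tag{15}$$
Since $u$ vanishes at times $0$ and $1$, this defines a field in $C^\omega(\mathbb T^d)$.

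The field $\bar u$ is locally Lipschitz off $\{x_d=0\}$. Its pointwise gradient lies in $L^\Phi(\mathbb T^d)\subset L^1$, by property 2 of Proposition 3 and Fubini's theorem. Since $\bar u$ is continuous across $\{x_d=0\}$, this is also its distributional gradient. In particular $\operatorname{div}\bar u=0$.

By Peano's theorem a trajectory starts from every point. It reaches $\{x_d=0\}$ at a time in $[0,1)$. By property 3, it can be continued from there in two ways that separate immediately. ∎

### 4.2. Proof of Theorem C

*Parts 1 and 2.* Let $N=d$ or $N=d-1$ respectively. Since $X\not\subset L^{N,1}$, there is a nonincreasing $f\ge0$ with $\|f\|_X\le1$ and $\int_0^1f(s)s^{1/N-1}ds=\infty$.

Put $w_0=0$ and $w_i=2^{-i}f(2^{-Ni})$ for $i\ge1$. Every truncation of $w$ satisfies $h_w\le f$. Moreover,
$$\int_{2^{-Ni}}^{2^{-N(i-1)}}f(s)s^{1/N-1}ds\le Nw_i ,$$
so $\sum_iw_i=\infty$. Hence $\Lambda(M)\to\infty$.

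Choose a nondecreasing sequence $M_n$ with $\Lambda(M_n)\ge4^n$. Let $\omega$ be the normalized multiple of
$$r+\sum_{n\ge1}2^{-n/2}\min\{1,2^{n+M_n}r\}.$$
This is a modulus with $\omega(2^{-n-M_n})\ge c2^{-n/2}$. So Proposition 3 applies, including its last assertion.

For $N=d$ this proves part 1. For $N=d-1$, the field (15) has gradient in $X(\mathbb T^d)\subset L^1$, and the argument for Theorem B(2) proves part 2.

*Part 3.* Let $N=d-1$. We use the description of $L^{N,1}$ as a union of Orlicz classes [KKM], and include the short argument. Put $\mu(s)=|\{|Du|>s\}|+e^{-s}$. The hypothesis $Du\in L^{N,1}$ gives $\int_0^\infty\mu^{1/N}<\infty$. Define
$$\Phi(t)=c_0\int_0^t\mu(s)^{1/N-1}ds,$$
with $c_0$ chosen so that $\Phi(1)=1$. This is a Young function, and $\int\Phi(|Du|)\le c_0\int_0^\infty\mu^{1/N}<\infty$.

Also $\Phi(t)/t\ge\frac{c_0}2\mu(t/2)^{1/N-1}$. So $\psi(t)$ is at most a constant multiple of $\mu(t/2)^{1/N}$, which is integrable. Thus $G_N$ is bounded, and $\mathcal I_N(\Phi,\omega)=\infty$ for every $\omega$. A continuous field on $\mathbb T^d$ belongs to $C^\omega$ for some modulus $\omega$, so Theorem B(1) applies. ∎

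### 4.3. Proof of Corollary D

Here $\asymp$ denotes comparability for large $L$ or small $r$, with constants depending on the parameters.

**(a)** For $\Phi(t)=t^p$ we have $G(L)\asymp L^\beta$, where $\beta=1-p/N$. The function $q(\rho)=\rho/\omega(\rho)$ is nondecreasing on $(0,1]$, with values in $(0,1]$. Substituting $r=\omega(\rho)$ gives
$$\int_0^1L_r^{-\beta}\frac{dr}r=\int_0^1q^\beta\,d\log\omega=\int_0^1q^\beta\frac{d\rho}\rho-\int_0^1q^{\beta-1}q'\,d\rho .$$
The last integral lies in $[0,1/\beta]$. Since $q^\beta/\rho=\rho^{-p/N}\omega(\rho)^{p/N-1}$, the criterion follows.

**(b)** For $\Phi(t)=t^N$ we have $G(L)=(1+\log L)^{1-1/N}$. For the stated modulus, $\log L_r\asymp\log^{1/\vartheta}(1/r)$. So $\mathcal I_N=\infty$ exactly when $(1-1/N)/\vartheta\le1$. Every Hölder space is contained in each of these spaces $C^\omega$.

**(c)** Here $G(L)\asymp(\log L)^{(N-1+b)/N}$ and $\log L_r\asymp\log(1/r)$. So $\mathcal I_N=\infty$ exactly when $b\le1$.

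**(d)** Take $\Phi(t)=t^N\log^{-2}t$ and $\omega(\rho)=\rho\exp(\log^\vartheta(1/\rho))$, with $N/(N+1)<\vartheta<1$. Then $A(r)\asymp(\log(1/r))^{\vartheta(N+1)/N}$, so $\mathcal I_N<\infty$. Moreover $L^\Phi\subset L^p$ for all $p<N$, and $C^\omega\subset C^\alpha$ for all $\alpha<1$.

**(e)** For $\Phi(t)=t^p$ with $p>N$, the function $G$ is bounded, so $\mathcal I_N=\infty$. ∎
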